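\documentclass[12pt, oneside]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\title{A short entropy proof for the number of\\ generalized Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of integers is an $\alpha$-generalized Sidon set if it contains at most $\alpha$ nontrivial solutions of $a+b=c+d$. For $\alpha=n/\log^4 n$, Balogh and Li bounded the number of such subsets of $[n]$ by $2^{180\sqrt n}$ under either of two additional hypotheses, and conjectured that a bound of this order holds without them. We give a short proof of the bound $2^{11\sqrt n}$ with no additional hypothesis. This contains both of their theorems and confirms their conjecture. The same proof shows that the count is $2^{\Theta(\sqrt n+(\alpha n)^{1/4}\log n)}$ for all $0\leq\alpha\leq n^2$. It uses only the chain rule for entropy and elementary inequalities.
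\end{abstract}

\section{Introduction}\label{intro}
A \textit{Sidon 4-tuple} in a set $A$ of integers is an ordered tuple $(a,b,c,d)\in A^4$ with $a+b=c+d$ and $\{a,b\}\cap\{c,d\}=\emptyset$. We write $Q(A)$ for the number of these tuples, and $A$ is a \textit{Sidon set} if $Q(A)=0$. By the work of Erd\H os and Tur\'an \cite{ET} and Singer \cite{S}, the largest Sidon subset of $[n]$ has $(1+o(1))\sqrt n$ elements. Cameron and Erd\H os \cite{CE} asked how many Sidon subsets $[n]$ has. Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS} showed that the answer is $2^{\Theta(\sqrt n)}$, using the graph container method of Kleitman and Winston \cite{KW}. Saxton and Thomason \cite{ST} gave the lower bound $2^{(\frac12\log 5+o(1))\sqrt n}$, and Yang \cite{Y} recently proved a matching upper bound.

Balogh and Li \cite{BL} studied the larger family
\[
\G_n(\alpha)=\{A\subseteq[n]: Q(A)\leq\alpha\}
\]
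of \textit{$\alpha$-generalized Sidon sets}. Their main results \cite[Theorems 1.1 and 1.2]{BL} give the bound $2^{180\sqrt n}$ for two subfamilies of $\G_n(n/\log^4n)$. The first consists of the sets whose size is not strictly between $\sqrt n/\log n$ and $\sqrt{n/\log n}$. The second consists of the sets in which at most $\sqrt n/\log n$ elements lie in $\sqrt n/\log^4n$ or more Sidon 4-tuples. They deduced that $|\G_n(\alpha)|=2^{\Theta(\sqrt n)}$ for $\alpha=O(n/\log^5n)$, and conjectured the same for $\alpha=\Theta(n/\log^4n)$ \cite[Conjecture 1.4]{BL}. We bound the whole family, and so obtain both of their theorems at once.

\begin{thm}\label{main}
If $n$ is large enough, then $|\G_n(n/\log^4n)|\leq 2^{11\sqrt n}$.
\end{thm}

This is a special case of an explicit inequality.

\begin{thm}\label{general}
Let $n\geq2$ and $m$ be integers with $m^3\geq n\ln n$. Then
\[
|\G_n(m^4/n)|\leq n^{5m+2}e^{4\sqrt n}.
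\]
\end{thm}

Together with the lower bounds noted in \cite{BL}, Theorem~\ref{general} gives the order of the exponent in a wide range, which includes the conjectured case.

\begin{cor}\label{order}
Uniformly for $0\leq\alpha\leq n^2$, we have $\log|\G_n(\alpha)|=\Theta\big(\sqrt n+(\alpha n)^{1/4}\log n\big)$.
\end{cor}

The idea of the proof is to reveal the elements of a random $s$-element member of $\G_n(\alpha)$ in random order. Suppose that a set $U$ of $j$ elements has been revealed, and let $X$ and $Y$ be the next two. Since Sidon 4-tuples are rare, $X-Y$ is seldom a difference of two elements of $U$. By supersaturation, this would fail for two independent samples from a distribution spread over many more than $n/j$ points. Hence either $X$ has entropy at most about $\ln(n/j)$, or $X$ and $Y$ are correlated. The correlations, measured by mutual information, form a telescoping sum of total at most $\ln n$. We are left with about $\prod_{j\leq s}(n/j)$ ordered sets, and so with about $n^s/(s!)^2=2^{O(\sqrt n)}$ sets.

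Several ingredients come from earlier work. Joining two numbers when their difference occurs in $U$ is the starting point of \cite{KLRS} and \cite{BL}, and Lemma~\ref{supersat} is a weighted and truncated version of their supersaturation argument. Popular differences are also set aside, in a different way, by Yang \cite{Y}. The telescoping of mutual information is known as pinning or correlation rounding; see Montanari \cite{M} and Raghavendra and Tan \cite{RT}. The closest use of it that we know is by Kozma and Samotij \cite{KS}, who derived lower tail estimates from it and interpreted them as a weak container lemma for sparse sets. For a version of the Kleitman--Winston method itself that counts sparse sets, see Nenadov \cite{N}.

Section~\ref{tools} contains three elementary inequalities. Section~\ref{step} combines them into a bound for the entropy of one element, and Section~\ref{count} sums this bound to prove the results above. Section~\ref{remarks} compares the argument with that of \cite{BL}. We write $\log$ for the logarithm to base 2, and all entropies are defined with the natural logarithm $\ln$.

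\section{Supersaturation and entropy tools}\label{tools}
\subsection{Supersaturation}
For $U\subseteq[n]$ and an integer $d$, let $r_U(d)$ be the number of pairs $(u,v)\in U^2$ with $u-v=d$. A tuple $(u,v',v,u')$ is a Sidon 4-tuple exactly when $(u,v)$ and $(u',v')$ are distinct pairs with the same nonzero difference. Therefore
\begin{equation}\label{Qr}
Q(U)=\sum_{d\neq0}r_U(d)\big(r_U(d)-1\big).
\end{equation}

\begin{lemma}\label{supersat}
Let $U\subseteq[n]$ have size $j\geq1$, and let $R\geq1$. Let $\nu:[n]\to[0,\frac{j}{2n}]$ be a function with total weight $w=\sum_x\nu(x)$. Then
\[
\sum_{x,y\in[n]}\nu(x)\nu(y)\min\{r_U(x-y),R\}\geq\frac{j^2}{2n}\,w\left(w-1-\frac{Q(U)}{jR}\right).
\]
\end{lemma}
\begin{proof}
Extend $\nu$ by zero outside $[n]$. The function $z\mapsto\sum_{u\in U}\nu(z-u)$ is supported on $[2n]$ and has sum $jw$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
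\sum_{x,y}\nu(x)\nu(y)r_U(x-y)=\sum_z\Big(\sum_{u\in U}\nu(z-u)\Big)^2\geq\frac{j^2w^2}{2n}.
\end{equation}
Let $g(d)=r_U(d)-\min\{r_U(d),R\}$. We have $g(0)\leq j$, and $r-R\leq r-1\leq r(r-1)/R$ whenever $r>R$. Thus \eqref{Qr} gives $\sum_dg(d)\leq j+Q(U)/R$, and so
\[
\sum_{x,y}\nu(x)\nu(y)g(x-y)\leq w\cdot\frac{j}{2n}\left(j+\frac{Q(U)}{R}\right).
\]
Subtracting this from \eqref{CS} proves the lemma.
\end{proof}

\subsection{Two entropy inequalities}
We recall some standard facts; see \cite[Chapter 2]{CT}. A random variable $X$ with distribution $\mu$ on a finite set $\Omega$ has entropy $H(X)=-\sum_x\mu(x)\ln\mu(x)$. This lies between $0$ and $\ln|\Omega|$, and equals $\ln|\Omega|$ when $\mu$ is uniform. The conditional entropy $H(X\mid Z)$ is the average over $z$ of the entropy of $X$ given $Z=z$, and the chain rule states that $H(Z,X)=H(Z)+H(X\mid Z)$. If $(X,Y)$ has distribution $p$, and $q$ is the product of the two marginals of $p$, then the mutual information of $X$ and $Y$ is
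\[
I(X;Y)=H(Y)-H(Y\mid X)=\sum_{p(x,y)>0}p(x,y)\ln\frac{p(x,y)}{q(x,y)}\geq0.
\]

The first inequality turns large entropy into a weight function suitable for Lemma~\ref{supersat}.

\begin{lemma}\label{spread}
If $X$ has distribution $\mu$ on $[n]$ and $\theta>0$, then
\[
H(X)\leq\ln\frac1\theta+\theta-1+\sum_{x\in[n]}\min\{\theta,\mu(x)\ln n\}.
\]
\end{lemma}
\begin{proof}
For $t>0$, we have both $1+\ln t\leq t$ and $1+\ln t=\ln n+1+\ln(t/n)\leq\ln n+t/n$. Hence $1+\ln t\leq\min\{t,\ln n\}+t/n$. Take $t=\theta/\mu(x)$, multiply by $\mu(x)$, and sum over the at most $n$ points with $\mu(x)>0$.
\end{proof}

The second is a standard consequence of the Gibbs (or Donsker--Varadhan) variational inequality, and we include its proof.

\begin{lemma}\label{decouple}
Let $X$ and $Y$ be random variables, possibly dependent, with the same distribution $\mu$ on $[n]$. For every $R>0$ and $f:[n]^2\to[0,R]$,
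\[
\sum_{x,y\in[n]}\mu(x)\mu(y)f(x,y)\leq2\big(\E[f(X,Y)]+R\cdot I(X;Y)\big).
\]
\end{lemma}
\begin{proof}
After dividing $f$ by $R$, we may assume that $R=1$. Let $p$ be the distribution of $(X,Y)$, and let $q(x,y)=\mu(x)\mu(y)$. Using $\ln t\leq t-1$, and then $e^{-t}\leq1-t/2$ for $0\leq t\leq1$, we get
\[
-\E[f(X,Y)]-I(X;Y)=\sum_{p>0}p\ln\frac{qe^{-f}}{p}\leq\sum qe^{-f}-1\leq-\frac12\sum qf.\qedhere
\]
\end{proof}

\section{The one-step lemma}\label{step}
The next lemma takes the place of the certificate lemmas of \cite{BL}. In its application, $U$ is the set revealed so far, and $X,Y$ are the next two elements.

\begin{lemma}\label{onestep}
Let $U\subseteq[n]$ be a fixed set of size $j\geq1$, and let $R\geq1$. If $X$ and $Y$ have the same distribution on $[n]$, then
\[
H(X)\leq\ln\frac{4n}{j}+\frac{Q(U)}{jR}+\frac{2\sqrt n\ln n}{j}\sqrt{\E[r_U(X-Y)]+R\cdot I(X;Y)}.
\]
\end{lemma}
\begin{proof}
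Denote the second and third terms on the right by $a$ and $b$. Let $\mu$ be the distribution of $X$, and put
\[
\theta=\frac{j}{2n},\qquad\nu(x)=\min\{\theta,\mu(x)\ln n\},\qquad w=\sum_x\nu(x).
\]
Apply Lemma~\ref{supersat}, then the bound $\nu\leq\mu\ln n$, and then Lemma~\ref{decouple} with $f(x,y)=\min\{r_U(x-y),R\}$. This gives
\[
w(w-1-a)\leq\frac{2n\ln^2n}{j^2}\sum_{x,y}\mu(x)\mu(y)f(x,y)\leq b^2,
\]
which forces $w\leq1+a+b$. Since $\theta\leq\frac12<\ln2$, Lemma~\ref{spread} now yields
\[
H(X)\leq\ln\frac{2n}{j}+\theta-1+w\leq\ln\frac{4n}{j}+a+b.\qedhere
\]
\end{proof}

\section{Counting generalized Sidon sets}\label{count}
\begin{proof}[Proof of Theorem~\ref{general}]
Put $\alpha=m^4/n$ and $R=m^3/(n\ln n)\geq1$. Let $\F_s$ be the family of $s$-element members of $\G_n(\alpha)$. We will show that
\begin{equation}\label{fixedsize}
|\F_s|\leq n^{5m+2}\,\frac{(4n)^s}{(s!)^2}.
\end{equation}
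This suffices, because $\sum_s(4n)^s/(s!)^2\leq\big(\sum_s(2\sqrt n)^s/s!\big)^2=e^{4\sqrt n}$.

We may assume that $s\geq1$ and $\F_s\neq\emptyset$. Choose $A\in\F_s$ uniformly at random, and list its elements in a uniformly random order $X_1,\ldots,X_s$. Write $U_j=\{X_1,\ldots,X_j\}$ and $h_j=H(X_{j+1}\mid X_1,\ldots,X_j)$, so that $0\leq h_j\leq\ln n$. By the chain rule,
\begin{equation}\label{chain}
\ln\big(|\F_s|\cdot s!\big)=\sum_{j=0}^{s-1}h_j.
\end{equation}

Let $J$ be the set of integers $j$ with $m<j\leq s-2$, and fix $j\in J$. Given any value of $(X_1,\ldots,X_j)$, the variables $X_{j+1}$ and $X_{j+2}$ have the same distribution by symmetry. We apply Lemma~\ref{onestep} to this conditional pair with $U=U_j$, and then average over the value of $(X_1,\ldots,X_j)$. Three averages are needed.

First, by the same symmetry, the mutual information has average
\[
H(X_{j+2}\mid X_1,\ldots,X_j)-H(X_{j+2}\mid X_1,\ldots,X_{j+1})=h_j-h_{j+1}.
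\]
Second, given $A$, each of its Sidon 4-tuples has its first entry in $U_j$ with probability $j/s$. Hence
\[
\E[Q(U_j)]\leq\frac{\alpha j}{s}.
\]
Third, given $A$, the pair $(X_{j+1},X_{j+2})$ is a uniformly random ordered pair $(x,y)$ of distinct elements of $A$. As $x,y\notin U_j$, we have $r_{U_j}(x-y)\leq r_A(x-y)-1$. By \eqref{Qr}, the sum of $r_A(x-y)-1$ over all such pairs is $Q(A)$. Hence
\[
\E[r_{U_j}(X_{j+1}-X_{j+2})]\leq\frac{\alpha}{s(s-1)}.
\]
Since the square root is concave, we obtain, for every $j\in J$,
\begin{equation}\label{hj}
h_j\leq\ln\frac{4n}{j}+\frac{\alpha}{sR}+\frac{2\sqrt n\ln n}{j}\sqrt{\delta_j},
\qquad\text{where }\ \delta_j=\frac{\alpha}{s(s-1)}+R(h_j-h_{j+1}).
\end{equation}

We now sum \eqref{hj} over $J$. The middle terms contribute at most $\alpha/R=m\ln n$. If $J\neq\emptyset$, then $s>m$, and the differences $h_j-h_{j+1}$ telescope to give
\[
\sum_{j\in J}\delta_j\leq\frac{\alpha}{s}+R\ln n\leq\frac{2m^3}{n}.
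\]
Also $\sum_{j>m}j^{-2}\leq1/m$. By the Cauchy--Schwarz inequality, the last terms of \eqref{hj} therefore contribute at most
\[
2\sqrt n\ln n\cdot\sqrt{\frac1m\cdot\frac{2m^3}{n}}\leq3m\ln n.
\]
At most $m+2$ indices in \eqref{chain} lie outside $J$, and each of them contributes at most $\ln n$. Finally, $\ln(4n/j)>0$ for all $1\leq j\leq s$. Altogether,
\[
\ln\big(|\F_s|\cdot s!\big)\leq(5m+2)\ln n+\sum_{j=1}^s\ln\frac{4n}{j},
\]
which is \eqref{fixedsize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m=\lceil\sqrt n/\log n\rceil$. Then $m^4/n\geq n/\log^4n$, and $m^3\geq n\ln n$ for large $n$. Since $4\log e<5.78$, Theorem~\ref{general} gives
\[
|\G_n(n/\log^4n)|\leq n^7\,2^{5\sqrt n}e^{4\sqrt n}\leq2^{11\sqrt n}
\]
for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{order}]
The upper bound is Theorem~\ref{general} with $m$ the least integer that is at least both $(\alpha n)^{1/4}$ and $(n\ln n)^{1/3}$.

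For the lower bound we follow \cite{BL}. The subsets of a largest Sidon set give $\log|\G_n(\alpha)|\geq(1+o(1))\sqrt n$, which is enough when $\alpha\leq n/\log^4n$. For larger $\alpha$, let $k=\lfloor(\alpha n/6)^{1/4}\rfloor\leq n^{3/4}$. The set $[n]$ has at most $n^3$ Sidon 4-tuples with four distinct entries, at most $2n^2$ with three, and no others. So a uniformly random $k$-subset contains on average at most $k^4/n+2k^3/n\leq\alpha/2$ of them. By Markov's inequality,
\[
|\G_n(\alpha)|\geq\frac12\binom nk\geq\frac12\,n^{k/4}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{remarks}
\noindent\textbf{Remark 1.}
The additional hypotheses in \cite{BL} are used to control the multiplicities $r_U(d)$. Deleting elements of the set brings these down to $\sqrt n/\log^3n$, while the first phase of the container algorithm needs $O(\sqrt n/\log^4n)$. The missing logarithm comes there either from a hypothesis on degrees or from random sparsification, which requires a hypothesis on size. Here the set is left unchanged, and the function $r_U$ is truncated at $R$, which has order $\sqrt n/\log^4n$ in Theorem~\ref{main}. The truncation costs only the term $\alpha/R=O(\sqrt n)$. The phases of the algorithm and the enumeration of certificates are replaced by the sum of \eqref{hj} over $j$.
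\medskip

\noindent\textbf{Remark 2.}
For $\alpha=n/\log^kn$ with $k\in\{1,2,3,4\}$, the upper and lower bounds on $\log|\G_n(\alpha)|$ in \cite[Table 1]{BL} differ by a factor of $\log^{1/4}n$. Corollary~\ref{order} gives $\log|\G_n(\alpha)|=\Theta(\sqrt n\log^{1-k/4}n)$, so the lower bounds have the right order, as Balogh and Li expected. We have not tried to find the best constants, and for $\alpha=0$ the theorem of Yang \cite{Y} is sharper than ours.
\medskip

\noindent\textbf{Remark 3.}
If Sidon 4-tuples are counted only up to the symmetries of the equation $a+b=c+d$, then $Q$ decreases by a factor of at most 8. Taking $m=\lceil8^{1/4}\sqrt n/\log n\rceil$ proves Theorem~\ref{main} under that convention, with 15 in place of 11.

\begin{thebibliography}{99}
\bibitem{BL} J. Balogh and L. Li, On the number of generalized Sidon sets, \textit{Acta Sci. Math. (Szeged)} 87 (2021), 3--21. Statement numbers refer to arXiv:1803.00659.

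\bibitem{CE} P. J. Cameron and P. Erd\H os, On the number of sets of integers with various properties, in \textit{Number Theory (Banff, 1988)}, de Gruyter, Berlin, 1990, 61--79.

\bibitem{CT} T. M. Cover and J. A. Thomas, \textit{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{ET} P. Erd\H os and P. Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, \textit{J. London Math. Soc.} 16 (1941), 212--215.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \textit{Discrete Math.} 41 (1982), 167--172.

\bibitem{KLRS} Y. Kohayakawa, S. J. Lee, V. R\"odl and W. Samotij, The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers, \textit{Random Structures Algorithms} 46 (2015), 1--25.

\bibitem{KS} G. Kozma and W. Samotij, Lower tails via relative entropy, \textit{Ann. Probab.} 51 (2023), 665--698.

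\bibitem{M} A. Montanari, Estimating random variables from random sparse observations, \textit{European Trans. Telecommunications} 19 (2008), 385--403.

\bibitem{N} R. Nenadov, Counting sparse induced subgraphs in locally dense graphs, arXiv:2410.18581.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in \textit{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms}, 2012, 373--387.

\bibitem{ST} D. Saxton and A. Thomason, Online containers for hypergraphs, with applications to linear equations, \textit{J. Combin. Theory Ser. B} 121 (2016), 248--283.

\bibitem{S} J. Singer, A theorem in finite projective geometry and some applications to number theory, \textit{Trans. Amer. Math. Soc.} 43 (1938), 377--385.

\bibitem{Y} T. Yang, Hypergraph containers with deferred constraints, arXiv:2611.39808.
\end{thebibliography}

\end{document}
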